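\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}

\subjclass[2020]{53A07, 53A10, 49Q15}

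\begin{document}

\title[Minimal graphs with $2$-dilation of linear growth]
{Minimal graphs of arbitrary codimension in Euclidean space with $2$-dilation of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Jost and Xin proved that an entire minimal graph of dimension $n\le7$ and arbitrary codimension is flat if the $2$-dilation of its graphic function $u$ is bounded by a constant $\La<\sqrt2$. We show that the $2$-dilation need not be bounded. It is enough that it is at most $\La+\ep|Du|$ for a small $\ep>0$, and this is true for every $\La$ for which the bounded statement holds. Linear growth in $|Du|$ is optimal. The theorem follows from an interior curvature estimate that requires no bound on the gradient, the height or the volume of the graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bernstein problem asks when a minimal graph over the whole of $\R^n$ has to be an affine plane. In codimension one the answer depends on the dimension alone. Such a graph is flat for $n\le7$, by the work of Bernstein, Fleming \cite{Fl}, De Giorgi \cite{DG}, Almgren \cite{Al} and Simons \cite{Ss}. For $n\ge8$, Bombieri, De Giorgi and Giusti \cite{BDG} found non-flat examples. For $n\le7$ there is also a local form of the theorem, the interior curvature estimate of Heinz type \cite{SSY,Si1}.

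In higher codimension a further hypothesis is needed in every dimension $n\geq 2$, as holomorphic curves show. By the examples of Lawson and Osserman \cite{LO}, even a gradient bound is not enough. Many of the positive results assume that the slope is bounded and satisfies a smallness condition; see for instance \cite{FC,HJW,JXY,W1}.

One condition that includes all graphs of codimension one is expressed by the $2$-dilation. Let $\la_1\ge\la_2\ge\cdots\ge0$ be the singular values of the differential of $u:\R^n\to\R^m$ at a point, and write
$$\Lip u=\la_1,\qquad |\La^2du|=\la_1\la_2 .$$
M.-T. Wang \cite{W1,W2} obtained a Bernstein theorem for bounded slope and an interior gradient estimate in the area-decreasing case. More recently, Tsai and Wang \cite{TW} showed that minimal graphs of sufficiently small $2$-dilation are calibrated. The result closest to ours is due to Ding, Jost and Xin \cite[Theorem 1.3]{DJX}:
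\begin{quote}
\emph{If $n\le7$ and $|\La^2du|\le\La$ for a constant $\La<\sqrt2$, then an entire minimal graph of any codimension is flat.}
\end{quote}
For $n=2$ they allow any $\La$ \cite[Corollary 1.1]{DJX}.

A bound on the $2$-dilation forces $\la_2$ to decay like $1/\la_1$ where the graph is steep. The purpose of this paper is to show that no decay is needed. We consider the pointwise condition
\begin{equation}\label{hyp}
|\La^2du|\le\La+\ep\Lip u .
\end{equation}

\begin{thm}\label{main}
Let $2\le n\le7$, $m\ge1$ and $0\le\La<\sqrt2$. There is $\ep=\ep(n,m,\La)>0$ such that every smooth minimal graph over $\R^n$ of codimension $m$ satisfying \eqref{hyp} is flat.
\end{thm}

The graphs in \cite{DJX} are only assumed to be locally Lipschitz, but for $\La<\sqrt2$ they are smooth \cite[Theorem 7.2]{DJX}. So they belong to the class in Theorem \ref{main}.

The number $\sqrt2$ plays no role in our argument. Call $\La\ge0$ \emph{admissible} for $(n,m)$ if every smooth minimal graph over $\R^n$ of codimension $m$ with $|\La^2du|\le\La$ is flat. By the results just quoted, every $\La<\sqrt2$ is admissible for $n\le7$, and every $\La$ is admissible for $n=2$. Theorem \ref{main} is then a consequence of the following estimate for the second fundamental form $B_M$.

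\begin{thm}\label{curv}
Let $2\le n\le7$, $m\ge1$, and let $\La$ be admissible for $(n,m)$. There are $\ep,C>0$, depending only on $n,m,\La$, with the following property. If $M=\mathrm{graph}_u$ is a smooth minimal graph of codimension $m$ over a ball $B_r(x_0)\subset\R^n$ and $u$ satisfies \eqref{hyp}, then
$$|B_M|\le \frac Cr\qquad\text{at }(x_0,u(x_0)).$$
In particular, $M$ is flat if it is entire.
\end{thm}

The constant $C$ does not depend on the gradient, the oscillation or the volume. This should be compared with the curvature estimate in \cite[Theorem 7.2]{DJX}, which depends on the Lipschitz constant of $u$. Admissibility of $\La$ is clearly necessary, and so is $n\le7$, by \cite{BDG}. The order of growth in \eqref{hyp} is optimal as well.

\begin{pro}\label{sharp}
Let $n\ge3$. For $m\ge2$, Theorem \ref{main} fails with $\La=0$ and $\ep=1$. For $m\ge3$, any function $f$ with $f(t)/t\to\infty$ as $t\to\infty$, and any $\ep>0$, there is a non-flat smooth entire minimal graph with $|\La^2du|\le\ep f(\Lip u)$.
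\end{pro}

The case $\La=0$ says that the classical Bernstein theorem survives when the condition $\operatorname{rank}Du\le1$ is relaxed by a fixed amount.

\begin{cor}\label{cor}
For $2\le n\le7$ and $m\geq2$ there is $\ep(n,m)>0$ such that a smooth entire solution $u=(u^1,\dots,u^m)$ of the minimal surface system with $\la_2\le\ep$ is affine. This applies in particular if $(u^2,\dots,u^m)$ is $\ep$-Lipschitz and $u^1$ is arbitrary.
\end{cor}

\begin{rem}
The constant $\ep$ is obtained by compactness, and we do not know its best value. We also do not determine the largest admissible $\La$, and we make no claim about tangent cones at infinity under \eqref{hyp} when $n\ge8$.
\end{rem}

Let us describe the proof. The minimal surface system says that a matrix field $Y$ on $\R^n$, the flux, is divergence free. The theory in \cite{DJX} begins with Euclidean volume growth, which is derived from the boundedness of $Y$. But $Y$ is bounded exactly when the $2$-dilation is. Under \eqref{hyp} this volume estimate is not available, and neither is the subharmonicity of the logarithm of the slope.

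We blow up at a point of large curvature. In \S3 we show that a limit is either a complete graph of bounded $2$-dilation over a domain, or a cylinder over a complete minimal hypersurface of $\R^n$. The main task, carried out in \S4 in all dimensions, is to prove that this hypersurface has Euclidean area growth.

Where the graph is very steep, $Du$ is close to a large multiple of a rank one matrix $\eta\otimes\nu$, and the unit vector field $\nu$ is almost divergence free. It can replace the flux there. However, the direction $\eta\in\R^m$ may turn through a large angle, so $Y$ and $\eta\otimes\nu$ cannot simply be patched together. We cut the domain into pieces that form a tree and rotate the target separately on each piece. This gives a bounded field with small divergence. The cutting needs a bound on the size of the level sets of $u$, and the new field improves that bound, so a continuity argument closes.

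In \S5 we prove that the hypersurface is flat. In \S6 we rule out complete limit graphs that are not entire, and \S7 finishes the proofs.

Testing the flux against truncations of $u$ is the method of \cite[Lemma 3.1]{DJX}, and the same flux enters the calibrations of \cite{TW}. The use of $\nu$ imitates the classical calibration by the normal field of a minimal foliation; see \cite{So}. The continuity argument is in the spirit of the chord-arc bounds of Colding and Minicozzi \cite{CM}.

\section{Preliminaries}

Points of $\R^{n+m}$ are written $(x,y)$, and $x^a=\lan x,a\ran$, $y^b=\lan y,b\ran$, $u^b=\lan u,b\ran$. We let $B_r$ and $\bB_r$ denote balls in $\R^n$ and $\R^{n+m}$, centered at the origin unless a center is indicated. The operators $D$ and $\dv$ are those of $\R^n$, and $|E|$ is the Lebesgue measure of $E\subset \R^n$.

We identify a graph $M=\mathrm{graph}_u$ with the domain of $u$. The symbols $\n$, $\Delta$, $\Vol$, $\diam_M$ and the geodesic balls $\cB_r(p)$ refer to the induced metric $g$. Note that the coordinate functions are harmonic and $1$-Lipschitz on $M$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,m,\La$.

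\subsection{Jordan angles and the slope}
At a point, choose orthonormal bases $\{\tau_i\}$ of $\R^n$ and $\{\sigma_\alpha\}$ of $\R^m$ with $Du\,\tau_i=\la_i\sigma_i$, and write $\la_i=\tan\theta_i$. We put $\la_i=0$ for $i>\min\{n,m\}$. The vectors
$$e_i=\cos\theta_i\,\tau_i+\sin\theta_i\,\sigma_i,\qquad n_\alpha=-\sin\theta_\alpha\,\tau_\alpha+\cos\theta_\alpha\,\sigma_\alpha$$
form orthonormal tangent and normal frames. With $h_{\alpha,ij}=\lan B_M(e_i,e_j),n_\alpha\ran$ we have
\begin{equation}\label{frames}
\n x^{\tau_i}=\cos\theta_i\,e_i,\qquad \n y^{\sigma_i}=\sin\theta_i\,e_i,\qquad \n^2y^{\sigma_\alpha}(e_i,e_j)=\cos\theta_\alpha\,h_{\alpha,ij}.
\end{equation}
The slope is $v=\sqrt{\det g_{ij}}=\prod\sec\theta_i$, and we set $w=1/v$. Since $\prod(1-\sin^2\theta_i)\ge1-\sum\sin^2\theta_i$,
\begin{equation}\label{one}
1\le|\n y|^2+w .
\end{equation}
On a minimal graph (see \cite{FC,W1} or \cite[Proposition 2.1]{DJX}),
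$$\Delta w=-w\Big(|B_M|^2+\sum_{l,\,i\ne j}\la_i\la_j\big(h_{i,jl}h_{j,il}-h_{i,il}h_{j,jl}\big)\Big).$$
Put $|B'|^2=\sum_{\alpha\ge2}\sum_{i,j}h_{\alpha,ij}^2$. As $w\la_i\la_j\le\la_2$ for $i\ne j$, we obtain
\begin{equation}\label{lapw}
\big|\Delta w+w|B_M|^2\big|\le C\la_2|B_M||B'| .
\end{equation}
Suppose that \eqref{hyp} holds with $0<\ep\le1$, and define
$$\om=w+\ep .$$
From $\la_2\le\La/\la_1+\ep$ we get first $\la_2\le\sqrt\La+1$, and then
\begin{equation}\label{small}
\cos\theta_1\le Cw,\qquad \la_2\le C\om .
\end{equation}

\subsection{The flux}
The flux of $u$ is the $m\times n$ matrix field
\begin{equation}\label{flux}
Y=v\,Du\,g^{-1}=v\sum_i\sin\theta_i\cos\theta_i\ \sigma_i\otimes\tau_i .
\end{equation}
We write $Y^b=Y^Tb$ for $b\in\R^m$. The minimal surface system reads $\dv Y=0$, and
\begin{equation}\label{pair}
Y^b\cdot D\psi=v\lan\n y^b,\n\psi\ran
\end{equation}
for every function $\psi$. By \eqref{small}, $|Y|\le C\om/w$. In particular,
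\begin{equation}\label{Ybound}
|Y|\le C\qquad\text{wherever }w\ge\ep .
\end{equation}
If $|\La^2du|\le\La$, then $|Y|\le C$ everywhere.

\subsection{Stable hypersurfaces and varifolds}
We use the monotonicity formula and the compactness theorem for stationary integral varifolds \cite{Si2}, as well as the following result. It is due to Schoen, Simon and Yau \cite{SSY} for $n\le6$. For $n=7$ it is due to Schoen and Simon \cite{SS} in the embedded case and to Bellettini \cite{Be} in general.

\begin{thm}\label{stable}
Let $n\le7$. A connected, two-sided, properly immersed stable minimal hypersurface of $\R^n$, whose area in $B_r$ is $O(r^{n-1})$ as $r\to\infty$, is a hyperplane.
\end{thm}

\section{Minimal graphs of bounded curvature}

Fix $\La\ge0$. Let $\cG_\ep$ be the set of smooth minimal graphs over $B_{1/\ep}$ that satisfy \eqref{hyp} and $|B_M|\le1$. We always work in a fixed ball of $\R^n$, and take $\ep$ so small that all geodesic balls that occur stay at distance at least $2$ from $\p B_{1/\ep}$. Geodesic balls of a fixed small radius are then graphs over their tangent planes, with uniform bounds on all derivatives.

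Fix $\om_0>0$ so small that $\la_1\ge2$ and $\la_2\le1$ wherever $\om\le\om_0$. We call such points \emph{steep}. At steep points the pair
$$(\nu,\eta)=(\tau_1,\sigma_1)$$
is determined up to a common sign, and can be chosen locally smooth.

\begin{lem}\label{local}
Let $M\in\cG_\ep$. Then $|\n\om|\le C\om$. At steep points,
\begin{equation}\label{steep}
|\n\eta|+|\dv\nu|\le C\om,\qquad \big|\Delta w+w|B_M|^2\big|\le C\om^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lapw} and \eqref{small}, $|\Delta\om|\le C\om$. The Harnack inequality and the interior gradient estimate give $|\n\om|\le C\om$.

Let $p$ be steep, and let $b\perp\eta(p)$ be a unit vector. We claim that
\begin{equation}\label{hess}
|\n^2y^b|(p)\le C\om(p).
\end{equation}
Put $h=y^b$ and $t=y^{\eta(p)}$. On a neighborhood of $p$ of fixed size we have $|\n t|\ge\frac12$ and $|\n h\wedge\n t|\le\la_2\le C\om(p)$. Choose coordinates $(z,t)$ on a box of fixed size around $p$ such that $z=(z_1,\dots,z_{n-1})$ is constant along the integral curves of $\n t$. In these coordinates $|\p_zh|\le C\om(p)$. Since $t$ is harmonic, $\rho=\sqrt g\,g^{tt}$ depends only on $z$. Since $h$ is harmonic,
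$$\rho\,\p_t^2h+\sum_{k,l}\p_{z_k}\big(\sqrt g\,g^{kl}\p_{z_l}h\big)=0 .$$
Take a cutoff function $\psi(z)\ge0$ with $\int\psi\rho\,dz=1$, and let $\bar h(t)=\int h\psi\rho\,dz$. Then $|\bar h''|+|h-\bar h|\le C\om(p)$. Thus there are constants $\alpha,\beta$ with $|h-\alpha-\beta t|\le C\om(p)$ on the box.

The function $h-\alpha-\beta t$ is harmonic, so its first and second derivatives at $p$ are $O(\om(p))$. As $|\n h|(p)\le\la_2(p)$, we get $|\beta|\le C\om(p)$, and \eqref{hess} follows.

By \eqref{frames} and \eqref{hess}, $|B'|\le C\om$ at steep points. With \eqref{lapw} this gives the second inequality in \eqref{steep}. Next, $\eta$ is the top eigenvector of the matrix $(\lan\n y_\alpha,\n y_\beta\ran)$, whose spectral gap is bounded below. Hence $|\n\eta|\le C\max_b(|\n^2y^b|+|\n y^b|)\le C\om$.

Finally, $\nu$ is the eigenvector of $(\lan\n x_i,\n x_j\ran)$ for the simple eigenvalue $\cos^2\theta_1$. Differentiate the eigenvalue equation and use \eqref{frames}, with $\tau_1,\dots,\tau_n$ frozen at $p$. For $j\ge2$ this gives
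$$(\cos^2\theta_1-\cos^2\theta_j)\lan\n_{e_j}\nu,\tau_j\ran=\cos\theta_j\n^2x^{\tau_1}(e_j,e_j)+\cos\theta_1\n^2x^{\tau_j}(e_j,e_1),$$
and it also gives $\n_{e_1}\cos\theta_1=\n^2x^{\tau_1}(e_1,e_1)$. Since $D_{\tau_j}=\sec\theta_j\n_{e_j}$ and $\Delta x^{\tau_1}=0$,
$$\dv\nu=-\sum_{j\ge2}\n^2x^{\tau_1}(e_j,e_j)+O(\om)=\n_{e_1}\cos\theta_1+O(\om).$$
Here $\cos\theta_1=w\prod_{j\ge2}\sec\theta_j$. The product and its gradient are bounded at steep points, so $|\n\cos\theta_1|\le C\om$.
\end{proof}

For a steep point $p$ and a choice of $\eta(p)$, define a function on the whole domain by
$$\ell_p=\lan u-u(p),\eta(p)\ran .$$

\begin{lem}\label{ball}
For every $r\ge1$ there is $K=K(n,m,\La,r)$ such that the following holds if $\om(p)\le1/K$. All points of $\cB_r(p)$ are steep, and there is a continuous choice of $(\nu,\eta)$ on $\cB_r(p)$ with
\begin{equation}\label{line}
|\eta-\eta(p)|+|u-u(p)-\ell_p\,\eta(p)|+|w\,YD\ell_p-\eta(p)|+|w\,\nu\cdot D\ell_p-1|\le K\om(p).
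\end{equation}
Moreover, for every interval $I$,
\begin{equation}\label{thin}
\Vol\big(\cB_r(p)\cap\{\ell_p\in I\}\big)\le K|I| .
\end{equation}
\end{lem}

\begin{proof}
Integrating Lemma \ref{local} along geodesics from $p$, we see that $\om\le K\om(p)$ and that the line $\R\eta$ stays $K\om(p)$-close to $\R\eta(p)$. Choose the sign by $\lan\eta,\eta(p)\ran>0$. For a unit vector $b\perp\eta(p)$ we have $|\n y^b|\le|\lan b,\eta\ran|+\la_2\le K\om(p)$, which bounds the second term in \eqref{line}. The last two terms are bounded by \eqref{small} and the identities
$$w\,YD\ell_p=\sum_i\sin^2\theta_i\lan\sigma_i,\eta(p)\ran\sigma_i,\qquad \nu\cdot D\ell_p=\la_1\lan\eta,\eta(p)\ran .$$
For \eqref{thin}, cover $\cB_r(p)$ by a bounded number of charts and use $|\n\ell_p|\ge\frac12$.
\end{proof}

Now let $M_k=\mathrm{graph}_{u_k}\in\cG_{\ep_k}$ with $\ep_k\to0$, and let $p_k$ be a bounded sequence in $\R^n$. Translate $M_k$ by $(0,-u_k(p_k))$. By the curvature bound, a subsequence of the pointed manifolds $(M_k,p_k)$, together with their position vectors, converges smoothly to a complete connected minimal immersion $N\to\R^{n+m}$ with $|B_N|\le1$. This means that there are embeddings $\Phi_k$ into $M_k$ of open sets exhausting $N$, along which the position vectors converge smoothly on compact sets. No volume bound is needed for this. We call $N$ a \emph{limit}.

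\begin{lem}\label{limits}
Every limit $N$ is of one of the following two types.
\begin{enumerate}
\item \emph{Graphical:} $w>0$ on $N$, and $N$ is the graph of a map with $2$-dilation at most $\La$ over a domain $G\subset\R^n$.
\item \emph{Cylindrical:} $w\equiv0$, and $N=\Si\times\R\eta$, where $\eta\in\R^m$ is a unit vector and $\Si$ is a complete two-sided minimal hypersurface immersed in $\R^n$. Along the convergence, $\nu$ tends to a unit normal of $\Si$.
\end{enumerate}
\end{lem}

\begin{proof}
On $N$ we have $w\ge0$ and $|\n w|\le Cw$. So either $w>0$ or $w\equiv0$.

In the first case the projection to $\R^n$ is a local diffeomorphism, and \eqref{hyp} passes to the limit. If two points of $N$ had the same projection, then $M_k$ would have two points over it for large $k$. Hence the projection is injective.

In the second case \eqref{line} shows that $y=y^\eta\eta$ and $|\n y^\eta|=1$ on $N$, for a constant unit vector $\eta$. Thus $\eta$ is everywhere tangent to $N$, and its flow splits $N$. The last assertion follows from $|\n x^{\tau_1}|=\cos\theta_1\to0$.
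\end{proof}

\section{Volume estimates for minimal graphs}

The result of this section holds for all $n\ge2$.

\begin{thm}\label{volume}
For every $R\ge1$ there is $\om_R>0$ with the following property. Let $M\in\cG_\ep$, and let $p\in B_R$ satisfy $\om(p)\le\om_R$. Then the component of $B_R\cap\{|\ell_p|<\frac18\}$ containing $p$ has volume at most $CR^{n-1}$, where $C$ does not depend on $R$.
\end{thm}

Note that $\om(p)\le\om_R$ implies $\ep\le\om_R$. For an open set $\Om\subset\R^n$ and $a,L>0$, consider the property
$$P(\Om,a,L):\quad\text{every path $\gamma$ in $\Om$ with $\diam u(\gamma)\le a$ has $\diam_M\gamma\le L$.}$$

\begin{lem}\label{base}
For every $R\ge1$ there is $\delta\in(0,1)$ such that, for small $\ep$, $P(\Om,1,2)$ holds for all open $\Om\subset B_{3R}$ of diameter at most $2\delta$.
\end{lem}

\begin{proof}
Otherwise there are $M_k\in\cG_{\ep_k}$ with $\ep_k\to0$, and paths $\gamma_k$ in $B_{3R}$, such that $\diam\gamma_k\to0$, $\diam u_k(\gamma_k)\le1$ and $\diam_{M_k}\gamma_k=2$. In a limit $N$ we obtain a compact connected set of intrinsic diameter $2$, on which $x$ is constant and $y$ has oscillation at most $1$. This is impossible for both types in Lemma \ref{limits}.
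\end{proof}

\begin{lem}\label{slab}
Assume $P(\Om,\frac12,L)$, and let $\om(p)$ be small depending on $L$. Let $I$ be an open interval of length at most $\frac14$. If a component $S$ of $\Om\cap\{\ell_p\in I\}$ meets $\cB_{L+1}(p)$, then $\diam u(S)\le\frac12$ and $\diam_MS\le L$.
\end{lem}

\begin{proof}
Let $q\in S\cap\cB_{L+1}(p)$. By \eqref{line} with $r=2L+3$, the image of $S\cap\overline{\cB_{L+1}(q)}$ under $u$ has diameter at most $\frac12$. By $P(\Om,\frac12,L)$, a path in $S$ starting at $q$ therefore cannot leave $\cB_{L+1}(q)$. Both claims follow.
\end{proof}

The next lemma is the main step. It is essential that the constant $C$ does not depend on $L$.

\begin{lem}\label{key}
Let $R,L\ge1$, and let $\ep$ be small depending on $R,L$. Let $\Om\subset B_{3R}$ be a simply connected domain with $P(\Om,\frac12,L)$. Let $S\subset\Om$ be open and connected, with $\diam u(S)\le2$ and $\diam_MS\le L$. Then for every Lipschitz function $\zeta:\Om\to[0,1]$ with compact support,
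\begin{equation}\label{keyineq}
\int_S\zeta\,|\n y|^2\,v\,dx\le C\Big(1+\int_\Om|D\zeta|\,dx\Big).
\end{equation}
\end{lem}

\begin{proof}
In this proof $K$ denotes constants depending on $n,m,\La,L$.

\emph{Step 1. Choice of a level.} Let $r=2L+3$. By Lemma \ref{local} there is $H=H(n,m,\La,L)\ge2$ with $H^{-1}\om(p)\le\om\le H\om(p)$ on every ball $\cB_r(p)$. Fix $p_0\in S$. Let $s_0$ be small and let $J$ be a large integer, both to be chosen depending on $R$ and $L$. Put $s_j=s_0H^{-4j}$ for $0\le j\le J$, and assume $\ep\le s_J/(2H)$.

The intervals $[s_j/H^2,Hs_j]$ are disjoint. Hence one of the numbers $s=s_j$ satisfies
\begin{equation}\label{level}
\om(p_0)\notin[s/H^2,Hs],\qquad \big|\{x\in B_{3R+1}:\ s/H\le\om\le Hs\}\big|\le|B_{3R+1}|/J .
\end{equation}
Let $p_1,\dots,p_Q$ be a maximal subset of $\Om\cap\{\om=s\}$ whose mutual distances in $M$ are at least $\frac1{16}$. The balls $\cB_{1/32}(p_i)$ are disjoint and lie in the set measured in \eqref{level}. On them $w\ge s/(2H)$, so each has Lebesgue measure at least $s/K$. Therefore
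\begin{equation}\label{count}
sQ\le K|B_{3R+1}|/J .
\end{equation}

\emph{Step 2. A cutoff function.} Write $\ell_i=\ell_{p_i}$. Let $U_i$ be the union of those components of $\Om\cap\{|\ell_i|<\frac18\}$ that meet $\cB_{1/16}(p_i)$. By Lemma \ref{slab}, $U_i\subset\cB_{L+1}(p_i)$. Define
$$\chi_i=\min\big\{1,\ s^{-1}(\tfrac18-|\ell_i|)\big\}\ \text{ on }U_i,\qquad \chi_i=0\ \text{ on }\Om\setminus U_i .$$
Each point of $\Om\cap\{\om=s\}$ lies in some $\cB_{1/16}(p_i)$, and $\chi_i=1$ near it. So we obtain a locally Lipschitz function on $\Om$ by setting
$$\chi=1\ \text{ on }\{\om\ge s\},\qquad \chi=\max\{0,\chi_1,\dots,\chi_Q\}\ \text{ on }\{\om\le s\}.$$
On $\{\chi<1\}$ we have $\om<s$. On $\{\chi>0\}$ we have $\om\ge s/H$, hence $w\ge\ep$, and $|Y|\le C$ by \eqref{Ybound}.

The transition set $T=\{0<\chi<1\}$ is covered by the sets $T_i=U_i\cap\{\frac18-s<|\ell_i|<\frac18\}$. At almost every point of $T$ we have $D\chi=\pm s^{-1}D\ell_i$, for some $i$ such that the point lies in $T_i$. By \eqref{thin},
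\begin{equation}\label{volT}
\Vol(T)\le KsQ .
\end{equation}

Mark a point $q$ in each component $T'$ of $T$. We claim that $T'\subset\cB_{L+1}(q)$, and that for a continuous choice of $\eta$,
\begin{equation}\label{osc}
|u-u(q)|+|\eta-\eta(q)|\le Ks\qquad\text{on }T' .
\end{equation}
Indeed, a path in $T'\cap\overline{\cB_{L+1}(q)}$ meets only those $T_i$ with $p_i\in\cB_r(q)$, and there are at most $K$ of these. By \eqref{line}, each $u(T_i)$ is a union of two sets of diameter at most $Ks$. The image of the path is connected, so its diameter is at most $Ks\le\frac12$. By $P(\Om,\frac12,L)$, a path in $T'$ starting at $q$ cannot leave $\cB_{L+1}(q)$. This proves the inclusion and the bound for $u$. The bound for $\eta$ is contained in \eqref{line}.

\emph{Step 3. Gluing.} The two choices of $(\nu,\eta)$ form a double cover of $\{\chi<1\}$, which by Step 2 is trivial over $T$. Gluing it to the trivial cover of $\{\chi>0\}$ gives a double cover of $\Om$. This cover is trivial because $\Om$ is simply connected. So we can fix a continuous choice of $(\nu,\eta)$ on $\{\chi<1\}$.

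Form a graph whose vertices are the components of $\{\chi>0\}$ and the components of $\{\chi<1\}$. Each component of $T$ is an edge, joining the two vertices that contain it. By the Mayer--Vietoris sequence and $H_1(\Om)=0$, this graph is a tree.

We assign a rigid motion $A(y)=Oy+b$ of $\R^m$, with $O\in \mathrm O(m)$, to each component of $\{\chi>0\}$. We assign a unit vector $a\in\R^m$ and a point $z\in\R^m$ to each component of $\{\chi<1\}$. We require
\begin{equation}\label{match}
A(u(q))=z,\qquad O\eta(q)=a
\end{equation}
at the marked point $q$ of every edge. Given the data at one end of an edge, \eqref{match} can be solved for the data at the other end. So the assignment can be made step by step, starting from any vertex of the tree.

Regard these data as locally constant functions, and define on $\Om$
$$\hat Y=\chi\,OY+(1-\chi)\,a\otimes\nu,\qquad \hat u=\chi\,A(u)+(1-\chi)z .$$
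Both are locally Lipschitz, and $|\hat Y|\le C$. Since $\dv Y=0$,
$$\dv\hat Y=(OY-a\otimes\nu)D\chi+(1-\chi)\,a\dv\nu .$$
At a point of $T\cap T_i$, choose the sign of $\ell_i$ so that $\lan\eta,\eta(p_i)\ran>0$. By \eqref{line}, \eqref{osc} and \eqref{match},
$$OYD\ell_i=v\,\big(a+O(Ks)\big),\qquad \nu\cdot D\ell_i=v\,\big(1+O(Ks)\big).$$
Hence $|(OY-a\otimes\nu)D\chi|\le Kv$ on $T$. Also $|A(u)-z|\le Ks$ and $|D\chi|\le v/s$ on $T$, so $|D\hat u|\le Kv$ there. Combining this with \eqref{steep}, \eqref{volT} and \eqref{count}, we obtain
\begin{equation}\label{error}
\int_\Om|\dv\hat Y|\,dx+\int_T|D\hat u|\,dx\le K\big(J^{-1}+s_0\big)|B_{3R+1}|\le1,
\end{equation}
once $J$ is large and $s_0$ is small. Consequently, for every bounded locally Lipschitz map $F:\Om\to\R^m$,
\begin{equation}\label{test}
\Big|\int_\Om\zeta\,\lan\hat Y,DF\ran\,dx\Big|\le C\sup|F|\,\Big(1+\int_\Om|D\zeta|\,dx\Big).
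\end{equation}
By \eqref{level} there are two cases.

\emph{Step 4. The case $\om(p_0)>Hs$.} Then $\chi=1$ on $S$. Use \eqref{test} with $F^\alpha=\arctan(\hat u^\alpha-\hat u^\alpha(p_0))$. Almost everywhere on $\{\chi=0\}$ we have $DF=0$. Almost everywhere on $\{\chi=1\}$, \eqref{pair} gives
$$\lan\hat Y,DF\ran=v\sum_\alpha\frac{|\n\hat u^\alpha|^2}{1+(\hat u^\alpha-\hat u^\alpha(p_0))^2}\ge0 .$$
On $S$ the map $\hat u$ differs from $u$ by a single rigid motion, so the right side is at least $\frac15v|\n y|^2$ there. The contribution of $T$ is at most $C$, by \eqref{error}. This proves \eqref{keyineq}.

\emph{Step 5. The case $\om(p_0)<s/H^2$.} Then $\chi=0$ on $\Om\cap\cB_r(p_0)$. Write $\ell=\ell_{p_0}$. Let $W$ be the union of all components of the sets
$$\Om\cap\{j<8\ell<j+2\},\qquad j\in\Z,$$
that meet $S$. Then $W$ is open and connected, it contains $S$, and $|\ell|\le3$ on $W$. By Lemma \ref{slab}, $W\subset\cB_r(p_0)$.

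Moreover $8\ell\in\Z$ on $\Om\cap\p W$. Indeed, a point of $\Om$ with $8\ell\notin\Z$ has a connected neighborhood on which $8\ell$ avoids $\Z$, and this neighborhood lies in $W$ if it meets $W$. By Lemma \ref{lift} in the Appendix, there is a locally Lipschitz function $h$ on $\Om$ with $|h|\le3$ and $Dh=\mathbf 1_WD\ell$ almost everywhere.

On $W$ we have $\hat Y=a\otimes\nu$ with one constant vector $a$. By \eqref{line}, $\nu\cdot D\ell$ has one sign on $W$, and $|\nu\cdot D\ell|\ge v/2$. Taking $F=ha$ in \eqref{test} bounds $\int_W\zeta v\,dx$ by the right side of \eqref{keyineq}. Since $|\n y|^2\le n$, the proof is complete.
\end{proof}

To recover $P(\Om,1,L)$ from Lemma \ref{key}, we must prevent a long path from running through a thin layer along $\p\Om$, where it would account for little volume. For this reason we use a ball with small bumps.

\begin{lem}\label{continuity}
For every $R\ge1$ there are $L\geq1$ and a star-shaped domain $\Om$ with $B_{2R}\subset\Om\subset B_{3R}$ such that $P(\Om,1,L)$ holds for all $M\in\cG_\ep$ when $\ep$ is small.
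\end{lem}

\begin{proof}
Here constants may depend on $R$, but not on $L$. Take $\delta$ from Lemma \ref{base}, and a maximal $\frac\delta2$-separated subset $\{\xi_j\}$ of $\p B_{2R}$. Put
$$\Om=B_{2R}\cup\bigcup_jB_\delta(\xi_j).$$
This domain is star-shaped about the origin and contains $\overline{B_{2R}}$. We consider the domains $t\Om$ for $t_0\le t\le1$, where $t_0=\delta/(3R)$. By Lemma \ref{base}, $P(t_0\Om,1,2)$ holds.

\emph{Step 1.} Suppose that $x$ lies in $tB_{2R}$, or in two different balls $tB_\delta(\xi_j)$ and $tB_\delta(\xi_l)$. We claim that $x$ can be joined, by a path in $t\Om$ of length less than $\frac1{32}$ in $M$, to a point at distance at least $c$ from $\p(t\Om)$.

We may assume that $x$ is very close to $\p(t\Om)$, so that it lies in two small balls. A point $x'\in\p\Om\cap\overline{B_\delta(\xi_j)}\cap\overline{B_\delta(\xi_l)}$ has distance $\delta$ from both centers. It is not their midpoint, since the midpoint lies in $B_{2R}$. Thus $x'-\xi_j$ and $x'-\xi_l$ are linearly independent. By compactness,
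$$|(x-t\xi_j)\wedge(x-t\xi_l)|\ge c .$$
Since $\la_2\le C$, \eqref{frames} gives $|\n x^\tau|\ge c\,|\tau\wedge\tau_1|$ for all $\tau\in\R^n$. So one of the functions $|\cdot-t\xi_j|^2$ and $|\cdot-t\xi_l|^2$ has gradient at least $c$ at $x$, measured on $M$. Its Hessian on $M$ is bounded near $x$. Hence it decreases monotonically, by a definite amount, along a short geodesic starting in the direction of steepest descent. This proves the claim.

\emph{Step 2.} If $L$ is large and then $\ep$ is small, $P(t\Om,\frac12,L+1)$ implies $P(t\Om,1,L)$.

If not, there is a path $\gamma$ in $t\Om$ with $\diam u(\gamma)\le1$ and $\diam_M\gamma=L$. Let $S$ be the set of points that can be reached from $\gamma$ by a path in $t\Om$ of length less than $\frac1{16}$ in $M$. Then $S$ is open and connected, $\diam u(S)\le2$, and $\diam_MS\le L+1$.

The distance in $M$ from the initial point of $\gamma$ takes all values in $[0,L/2]$ on $\gamma$. So $\gamma$ has at least $L/10-1$ subpaths, each of intrinsic diameter at least $3$, at mutual distance at least $2$. By Lemma \ref{base}, none of them lies in a single ball $tB_\delta(\xi_j)$. Being connected, each of them contains a point to which Step 1 applies. It follows that $S$ contains at least $L/10-1$ disjoint geodesic balls of radius $c$, all at distance at least $c$ from $\p(t\Om)$.

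Choose a cutoff function $\zeta$ with compact support in $t\Om$ that equals $1$ at distance at least $c$ from the boundary and has $|D\zeta|\le C$. By \eqref{one} and Lemma \ref{key},
$$c\,(L/10-1)\le\int_S\zeta v\,dx\le|\Om|+\int_S\zeta|\n y|^2v\,dx\le C .$$
This is false for large $L$.

\emph{Step 3.} Fix $M$. As $u$ is Lipschitz on $B_{3R}$, there is $\kappa>0$, depending on $u$, with the following property. For $t_0\le t\le t'\le\min\{1,t+\kappa\}$, the map $x\mapsto tx/t'$ from $t'\Om$ to $t\Om$ moves each point by at most $\frac14$ in $M$. Applying this map to paths shows that $P(t\Om,1,L)$ implies $P(t'\Om,\frac12,L+1)$. By Step 2 it implies $P(t'\Om,1,L)$. Starting at $t_0$, we reach $t=1$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Take $\Om$ and $L$ from Lemma \ref{continuity}, and let $S$ be the component of $\Om\cap\{|\ell_p|<\frac18\}$ containing $p$. If $\om_R$ is small, Lemma \ref{slab} shows that $S$ satisfies the hypotheses of Lemma \ref{key}, and $|\n y|^2\ge\frac12$ on $S$. Apply \eqref{keyineq} with a function $\zeta$ that equals $1$ on $B_R$, is supported in $B_{2R}$, and has $|D\zeta|\le2/R$.
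\end{proof}

\section{Cylindrical limits of minimal graphs}

\begin{lem}\label{growth}
If $\Si\times\R\eta$ is a cylindrical limit, then $\Si$ is properly immersed, and its area in $B_r$ is at most $Cr^{n-1}$ for all $r>0$.
\end{lem}

\begin{proof}
For large $R$, let $\Si_R$ be the component of the preimage of $B_R$ in $\Si$ that contains the base point. Let $E\subset\Si_R$ be compact and connected and contain the base point. For large $k$, the set $\Phi_k(E\times[-\frac1{16},\frac1{16}])$ lies in the component considered in Theorem \ref{volume}. Thus $\Si_R$ has area at most $CR^{n-1}$.

The intrinsic unit neighborhood of $\Si_R$ lies in $\Si_{R+1}$, and the curvature is bounded. Hence $\Si_R$ is relatively compact in $\Si$. By the monotonicity formula, the part of $\Si_R$ in $B_r$ has area at most $Cr^{n-1}$ for $r<R$. Letting $R\to\infty$ gives the area bound. Together with the curvature bound, it implies properness.
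\end{proof}

\begin{thm}\label{flatleaf}
If $n\le7$, then in every cylindrical limit $\Si\times\R\eta$ the hypersurface $\Si$ is a hyperplane.
\end{thm}

\begin{proof}
Let $\iota:\Si\to\R^n$ be the immersion and $\nu_\Si$ its unit normal. Let $\iota_k$ be the projection of $\Phi_k(\cdot,0)$ to $\R^n$. Then $\iota_k\to\iota$ smoothly on compact sets, while $w_k\to0$ and $\nu_k\to\nu_\Si$ along $\iota_k$. Put $E_k=\{w_k\ge\sqrt{\ep_k}\}$. We distinguish two cases.

\emph{Case 1. Every point of $\iota(\Si)$ has a neighborhood that is disjoint from $E_k$ for all large $k$.} Let $\varphi\in C_c^\infty(\Si)$, and let $U\subset\Si$ be a compact smooth domain with the support of $\varphi$ in its interior. On a neighborhood of $\iota(U)$ we have $\om_k\to0$ uniformly. By \eqref{steep}, $|\dv\nu_k|\to0$ uniformly there.

Fix a small number $t$, and choose $\nu_k$ continuously along the homotopy $\iota_k+t'\varphi\nu_\Si$, with $t'$ between $0$ and $t$. Let $*\nu_k$ be the $(n-1)$-form dual to $\nu_k$. It has norm one, so Stokes' theorem on $U\times[0,t]$ gives
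$$\operatorname{Area}\big((\iota_k+t\varphi\nu_\Si)|_U\big)\ge\int_U\iota_k^*(*\nu_k)-o(1)=\operatorname{Area}(\iota|_U)-o(1).$$
Letting $k\to\infty$, we see that small normal variations do not decrease the area of $\Si$. So $\Si$ is stable. By Lemma \ref{growth} and Theorem \ref{stable}, it is a hyperplane.

\emph{Case 2. Along a subsequence, points of $E_k$ converge to some $x_*\in\iota(\Si)$.} There are also points tending to $x_*$ at which $w_k\to0$. By the intermediate value theorem, we find $q_k\to x_*$ with
$$\sqrt{\ep_k}\le w_k(q_k)\to0 .$$
A limit at the base points $q_k$ is a cylinder $\Si'\times\R\eta'$, and $\Si'$ passes through $x_*$. By Lemma \ref{local}, the functions $f_k=\om_k/\om_k(q_k)$ are locally bounded above and below, and
$$\big|\Delta f_k+|B_{M_k}|^2f_k\big|\le\frac{\ep_k+C\om_k^2}{\om_k(q_k)}\longrightarrow0$$
locally uniformly. A subsequence converges to a positive Jacobi field on the hypersurface $\Si'\times\R$ of $\R^{n+1}$. So $\Si'\times\R$ is stable. Using long cutoff functions on the factor $\R$, we see that $\Si'$ is stable too. As in Case 1, $\Si'$ is a hyperplane.

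Suppose that $\iota(\Si)\not\subset\Si'$. An affine function defining $\Si'$ restricts to a harmonic function on $\Si$ that vanishes somewhere, but not identically. Such a function changes sign, and its zero set contains a point where the gradient does not vanish. At that point $\Si$ and $\Si'$ meet transversally.

The approximating hypersurfaces $\iota_k$ and $\iota_k'$ then meet at nearby points $x_k\in\R^n$. There is only one point of $M_k$ over $x_k$. So the lines $\R\nu_k(x_k)$ converge both to the normal line of $\Si$ and to that of $\Si'$, which contradicts transversality. Hence $\iota(\Si)\subset\Si'$, and $\Si$ is a hyperplane by completeness.
\end{proof}

\section{Graphical limits of minimal graphs}

\begin{thm}\label{entire}
If $n\le7$, then every graphical limit is an entire graph.
\end{thm}

\begin{proof}
Let $N$ be a graphical limit, the graph of $u$ over $G$, and suppose that $G\ne\R^n$. The $2$-dilation of $u$ is at most $\La$, so its flux $Y$ is bounded.

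\emph{Step 1. The domain.} Let $q_j\in G$ converge to $x_*\in\p G$. Then $w(q_j)\to0$, for otherwise the curvature bound would put balls of a fixed radius around the $q_j$ inside $G$. A pointed limit of $(N,q_j)$ is, by a diagonal argument, a cylindrical limit in the sense of \S3. By Theorem \ref{flatleaf} it is $\Pi\times\R\eta_0$, where $\Pi$ is a hyperplane through $x_*$.

Every point of $\Pi$ is a limit of points of $G$ at which $w\to0$, so $\Pi\subset\p G$. Thus $\p G$ is a union of hyperplanes. The connected set $G$ lies on one side of each of them, so they are parallel. After a rigid motion of $\R^n$, with $x=(x_1,x')$,
$$G=\{0<x_1<a\},\qquad 0<a\le\infty,\qquad \Pi=\{x_1=0\}.$$

\emph{Step 2. Extension of the flux.} Let $\mathbf E_1$ be the first coordinate vector, and choose signs so that $(\nu,\eta)\to(\mathbf E_1,\eta_0)$ in the convergence of Step 1. Over any compact subset of $\Pi$, this convergence provides graphs $x_1=\gamma_j(x')>0$ with $\gamma_j\to0$ in $C^1$. Along them $w\to0$ and $(\nu,\eta)\to(\mathbf E_1,\eta_0)$ uniformly.

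By \eqref{flux} and the boundedness of $Y$, the normal component of $Y$ on these graphs converges uniformly to $\eta_0$. By the divergence theorem, the extension of $Y$ by the constant matrix $\eta_0\otimes\mathbf E_1$ on $\{x_1<0\}$ is weakly divergence free across $\Pi$. If $a<\infty$, extend $Y$ across $\{x_1=a\}$ in the same way. We obtain a bounded divergence free field on $\R^n$, still denoted by $Y$.

\emph{Step 3. Blow-down.} Let $f(t)=\max\{-r,\min\{r,t\}\}$. Test $\dv Y^\alpha=0$ with $\zeta f(u^\alpha)$, where $\zeta\in C_c^\infty(G)$ approximates the characteristic function of $G\cap B_r$ and $\int|D\zeta|\le Cr^{n-1}$. By \eqref{pair} and \eqref{one},
$$\Vol(N\cap\bB_r)\le Cr^n\qquad\text{for all }r>0.$$
As $N$ is complete with bounded curvature, it is properly embedded. For some sequence $r_j\to\infty$, the graphs $N_j=r_j^{-1}N$ converge to a stationary integral cone $V$. By the monotonicity formula, the supports converge locally in the Hausdorff distance.

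The cone $V$ lies in $\{x_1\ge0\}$. Testing its stationarity with $\varphi(|(x,y)|)\mathbf E_1$, for a decreasing cutoff function $\varphi$, shows that it lies in $\{x_1=0\}$. Hence
$$N_j\cap\bB_5\subset\{0<x_1<\delta_j\},\qquad\delta_j\to0 .$$

\emph{Step 4. An identity.} Let $u_j$ and $Y_j$ be the graphic function and the extended flux of $N_j$. Let $b\in\R^m$ be a unit vector. Let $\psi$ be a smooth function on $N_j$ with compact support in $\bB_5$ and with $|\psi|+|\n\psi|$ bounded independently of $j$.

The $1$-form $X=\psi\,du_j^b$ on $\R^n$ is supported in $\{0<x_1<\delta_j\}$. Since $|dX|\le v|\n\psi|$, the norms $\|dX\|_{L^1}$ are bounded. The field $Z=Y_j^b-\lan b,\eta_0\ran\mathbf E_1$ is bounded and divergence free, and it vanishes on $\{x_1<0\}$. Thus $\int Z\cdot X(\cdot+\delta_j\mathbf E_1)=0$. By Lemma \ref{translate} in the Appendix, $\int Z\cdot X=O(\delta_j)$. In view of \eqref{pair}, this says
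\begin{equation}\label{identity}
\int_{N_j}\psi\,|\n y^b|^2=\lan b,\eta_0\ran\int\psi\,\p_1u_j^b\,dx+O(\delta_j).
\end{equation}

For $b\perp\eta_0$, \eqref{identity} shows that $\n y^b=0$ almost everywhere on $V\cap\bB_5$. The position vector is tangent to the cone $V$, so $y^b=0$ on $V$. Therefore $V$ is supported in the plane $P=\Pi\times\R\eta_0$. In particular $|\n y^{\eta_0}|\to1$ locally in measure on $N_j$.

\emph{Step 5. Multiplicity one.} Write $y=t\eta_0+y^\perp$ with $y^\perp\perp\eta_0$, and fix $p\in N$. Let $S_j$ be the component containing $p/r_j$ of
$$N_j\cap\{x_1<1,\ |x'|<2,\ |t|<2,\ |y^\perp|<1\}.$$
For large $j$, the closure of $S_j$ meets neither $\{x_1=1\}$ nor $\{|y^\perp|=1\}$. Regard $S_j$ as a connected open subset of the convex domain $\Om_j=r_j^{-1}G\cap\{x_1<1,\ |x'|<2\}$. Then $u_j^{\eta_0}=\pm2$ on $\Om_j\cap\p S_j$. By Lemma \ref{lift}, there is a locally Lipschitz function $h$ on $\Om_j$ with $h=u_j^{\eta_0}$ on $S_j$ and $Dh=0$ almost everywhere outside $S_j$.

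Let $\varphi(x')\geq0$ and $\rho(t)\ge0$ be smooth, with compact supports in $\{|x'|<2\}$ and $(-2,2)$. Apply \eqref{identity} with $b=\eta_0$, and with $\psi=\varphi(x')\rho(t)$ on $S_j$ and $\psi=0$ on the rest of $N_j$. If $\mathcal R$ is a primitive of $\rho$, then
$$\int\psi\,\p_1u_j^{\eta_0}\,dx=\int_{\Om_j}\varphi(x')\,\p_1\big(\mathcal R(h)\big)\,dx\le\int\varphi\,dx'\int\rho\,dt .$$
So any weak limit of the volume measures of the $S_j$, projected to $P$, is at most Lebesgue measure on $\{|x'|<2,\ |t|<2\}$. In particular
$$\limsup_{j\to\infty}\Vol(S_j\cap\bB_1)\le|B_1| .$$

Let $N(r)$ be the component of $N\cap\bB_r(p)$ containing $p$. For large $j$ we have $r_j^{-1}N(r)\subset S_j$, and $S_j$ has no boundary in $\bB_1$. The monotonicity formula for $S_j$ gives $\Vol N(r)\le|B_1|r^n$. Thus equality holds in the monotonicity formula at the smooth point $p$, and $N(r)$ is flat for every $r$. A complete flat graph is entire, which contradicts $G\ne\R^n$.
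\end{proof}

\section{Bernstein theorem for minimal graphs}

\begin{proof}[Proof of Theorem \ref{curv}]
The condition \eqref{hyp} is invariant under translations and dilations of $\R^{n+m}$. If the theorem fails, there are minimal graphs $M_k$ over $B_1$ that satisfy \eqref{hyp} with $\ep=1/k$ and have $|B_{M_k}|(0)\to\infty$.

Let $x_k$ maximize $(\frac12-|x|)|B_{M_k}|(x)$ on $\overline{B_{1/2}}$. On the ball around $x_k$ of radius $\frac12(\frac12-|x_k|)$ we have $|B_{M_k}|\le2|B_{M_k}|(x_k)$. Translate $x_k$ to the origin and dilate by the factor $2|B_{M_k}|(x_k)$. We obtain graphs over balls $B_{R_k}$, with $R_k\to\infty$, whose curvature is at most $1$ and equals $\frac12$ at the origin. After restriction they belong to $\cG_{\ep_k}$, where $\ep_k=\max\{1/k,1/R_k\}\to0$.

A limit $N$ at the base points $p_k=0$ is not flat. By Theorem \ref{flatleaf} it is not cylindrical. By Lemma \ref{limits} and Theorem \ref{entire}, it is a smooth entire minimal graph with $2$-dilation at most $\La$. This contradicts the admissibility of $\La$, and proves the estimate. For an entire graph, let $r\to\infty$.
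\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Every $\La<\sqrt2$ is admissible by \cite[Theorem 1.3]{DJX}, so Theorem \ref{main} follows from Theorem \ref{curv}. The condition $\la_2\le\ep$ is \eqref{hyp} with $\La=0$. If $(u^2,\dots,u^m)$ is $\ep$-Lipschitz, then $|Du\,\tau|\le\ep|\tau|$ for all $\tau\perp Du^1$, and hence $\la_2\le\ep$.
\end{proof}

The examples for Proposition \ref{sharp} are generalized helicoids \cite{BDJ}. That such submanifolds can be entire graphs is shown by Tsai, Tsui, Wan and Wang \cite{TTWW}. We only need to tilt the axis and estimate the singular values.

\begin{proof}[Proof of Proposition \ref{sharp}]
By adding variables on which $u$ does not depend, and zero components, we may take $n=m=3$. For $\kappa\ge0$ define $u:\mathbb C\times\R\to\mathbb C\times\R$ by
$$u(z,t)=(e^{it}z,\ \kappa t).$$
Its graph is parametrized by
$$X(\zeta,t)=(e^{-it/2}\zeta,\ t,\ e^{it/2}\zeta,\ \kappa t),\qquad\zeta\in\mathbb C .$$
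The coordinate vector fields are mutually orthogonal, $X$ is affine in $\zeta$, and $X_{tt}$ is tangent to the plane $t=\mathrm{const}$ of the graph. So the graph is minimal, and it is not flat.

The differential $Du$ is an isometry on the hyperplane $dt=0$, so $\la_2\le1$. Also $\la_1\ge|\p_tu|\ge\kappa$. Therefore
$$|\La^2du|\le\Lip u,\qquad \Lip u\ge\kappa\qquad\text{everywhere.}$$
For $\kappa=0$ the graph has codimension two, and this gives the first assertion. For the second, choose $\kappa$ so large that $t\le\ep f(t)$ for all $t\ge\kappa$.
\end{proof}

\section{Appendix}

We collect two elementary facts that were used above.

\begin{lem}\label{lift}
Let $\Om\subset\R^n$ be a simply connected domain, and let $W\subset\Om$ be open, connected and nonempty. Let $\ell$ be a smooth function on $\Om$ such that $\ell\in\kappa\Z$ on $\Om\cap\p W$, for some $\kappa>0$. Then there is a locally Lipschitz function $h$ on $\Om$ with $h=\ell$ on $W$, $Dh=0$ almost everywhere on $\Om\setminus W$, and $|h|\le\sup_W|\ell|$.
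\end{lem}

\begin{proof}
The map $\Om\to\R/\kappa\Z$ that equals $\ell$ on $W$ and $0$ elsewhere is locally Lipschitz. Let $h$ be a lift to $\R$. Since $W$ is connected, we may normalize it so that $h=\ell$ on $W$. Outside $W$ it takes values in $\kappa\Z$, so its gradient vanishes almost everywhere there. Along a path from a point of $\Om\setminus\overline W$ to $W$, the function $h$ is constant until the path first meets $\overline W$. This gives the bound.
\end{proof}

\begin{lem}\label{translate}
Let $X$ be a smooth $1$-form with compact support on $\R^n$, and let $Z$ be a bounded, weakly divergence free vector field. Then for every $\xi\in\R^n$,
$$\Big|\int Z\cdot\big(X(\cdot+\xi)-X\big)\,dx\Big|\le|\xi|\,\|Z\|_{L^\infty}\|dX\|_{L^1}.$$
\end{lem}

\begin{proof}
By Cartan's formula,
$$X(\cdot+\xi)-X=d\int_0^1(i_\xi X)(\cdot+t\xi)\,dt+\int_0^1(i_\xi\,dX)(\cdot+t\xi)\,dt .$$
The first term pairs to zero with $Z$. The second has $L^1$ norm at most $|\xi|\,\|dX\|_{L^1}$.
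\end{proof}

\end{document}
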